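# The Approximability of t-SNE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of globally minimizing the loss of t-SNE, a standard method for visualizing high-dimensional data. Given $n$ points and a *perplexity* $K$, t-SNE forms a distribution $P$ on pairs and seeks $y_1,\dots,y_n\in\mathbb R^2$ minimizing $\mathrm{KL}(P\|Q)$, where $q_{ij}\propto(1+\|y_i-y_j\|^2)^{-1}$. Placing all points at the origin gives loss at most $\log(n/K)$. To our knowledge, neither a better worst-case approximation guarantee nor any hardness result was known.

We give the first additive approximation schemes for t-SNE. On arbitrary data we achieve loss $\mathrm{OPT}+\varepsilon$ in time $f(n/K,\varepsilon)\cdot\mathrm{poly}(n)$. On data of bounded dimension, with the usual nearest-neighbor affinities, we achieve it in time $f(\varepsilon)\cdot\mathrm{poly}(n)$ at every perplexity. Conversely, for $3\le K\le n/\mathrm{polylog}(n)$ we show that additive error $c\log(n/K)$ is NP-hard on high-dimensional data. Under the Exponential Time Hypothesis, this locates the onset of NP-hardness at perplexity $n/(\log n)^{\Theta(1)}$. The plane is essential: with three-dimensional output, the problem is hard to approximate even at linear perplexity.

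## 1 Introduction

*Neighbor embeddings* draw a dataset in the plane so that similar points land close together. The best known is t-distributed stochastic neighbor embedding (t-SNE), introduced by van der Maaten and Hinton [vdMH08]. It is used routinely in machine learning and single-cell biology [KB19].

The t-SNE loss is non-convex and is minimized in practice by gradient descent. Arora, Hu and Kothari [AHK18] and Linderman and Steinerberger [LS19] proved that this procedure recovers well-separated clusters. Their results do not compare the loss of the output with the optimum, and the loss can have many critical points [HM26]. Other work describes global minimizers without computing them [SS17, AF23, MP24]. Demaine, Hesterberg, Koehler, Lynch and Urschel [DHKLU21] noted the difficulty of proving general guarantees for t-SNE, and partly for that reason studied the simpler Kamada–Kawai objective.

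This leaves a basic question: can the t-SNE loss be minimized to small error in polynomial time? We show that the answer depends on the perplexity, the dimension of the data, and the dimension of the output.

### 1.1 Results

**The t-SNE objective.** Let $x_1,\dots,x_n$ be distinct data points, and let $\mathcal N(i)$ be the $k$ nearest neighbors of $x_i$, with ties broken arbitrarily. Define a distribution on $\mathcal N(i)$ by $p_{j|i}\propto\exp(-\beta_i\,\mathrm{dist}(x_i,x_j)^2)$, where $\beta_i\ge0$ is chosen to make its entropy $\log K$. The *affinities* are $p_{ij}=(p_{j|i}+p_{i|j})/2n$. The original method takes $k=n-1$ [vdMH08], and the standard accelerated version takes $k=\lfloor3K\rfloor$ [vdM14].

**Problem 1.1 (t-SNE).** Given a symmetric distribution $P$ on ordered pairs $i\ne j$, find $y\in(\mathbb R^2)^n$ minimizing
$$
L(y)=\sum_{i\ne j}p_{ij}\log\frac{p_{ij}}{q_{ij}},\qquad q_{ij}=\frac{(1+\|y_i-y_j\|^2)^{-1}}{\sum_{a\ne b}(1+\|y_a-y_b\|^2)^{-1}} .
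$$
We write $\mathrm{OPT}$ for the infimum, which need not be attained.

Our first result assumes nothing about the data.

**Theorem 1.2 (Arbitrary data, see Theorem 5.1).** *Let $\lambda=\max\{2,n/K\}$ and $0<\varepsilon\le1/2$. An embedding of loss at most $\mathrm{OPT}+\varepsilon$ can be found, with probability at least $0.99$, in time*
$$
\exp\big((1/\varepsilon)^{\lambda^{O(1)}/\varepsilon}\big)\cdot\mathrm{poly}(n).
$$
*The same holds for every $\lambda\ge2$ and every $P$ of entropy at least $\log(n^2/\lambda)$.*

This is an approximation scheme for perplexity proportional to $n$, a regime used to capture global structure [KB19] and analyzed in [AF23]. For fixed $\varepsilon$ and a small absolute constant $c>0$, the time remains polynomial when $K\ge n/(\log\log n)^c$. It is $2^{n^{o(1)}}$ when $K\ge n/(\log n)^c$.

**Low-dimensional data.** Let $r_i$ be the distance from $x_i$ to its $k$-th nearest neighbor. We say that the data has *dimension at most $d$* in either of two cases.

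1. The data lies in $\mathbb R^d$.
2. Every subset of the data of diameter $\Delta$ is a union of $2^d$ sets of diameter at most $\Delta/2$. In addition, the balls $B(x_i,2r_i)$ contain at most $2^dk$ data points on average over $i$.

The second case allows any ambient dimension.

**Theorem 1.3 (Bounded dimension, see Section 5.2).** *Suppose the data has dimension at most $d$ and $k\le3K$. For every perplexity $K$ and $0<\varepsilon\le1/2$, an embedding of loss at most $\mathrm{OPT}+\varepsilon$ can be found, with probability at least $0.99$, in time $\exp((1/\varepsilon)^{O_d(1/\varepsilon)})\cdot\mathrm{poly}(n)$. For fixed $d$ and $K$, deterministic time $2^{\mathrm{poly}(1/\varepsilon)}\cdot\mathrm{poly}(n)$ suffices.*

**Hardness.** Without large perplexity or low dimension, the additive error of the trivial embedding is optimal up to a constant factor.

**Theorem 1.4 (Inapproximability, see Section 6.1).** *There are absolute constants $c,C>0$ such that the following are NP-hard for data in $\{0,1\}^{\mathrm{poly}(n)}$. Here $K=K(n)\ge3$ is any polynomial-time computable perplexity.*

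1. *Estimating $\mathrm{OPT}$ within $c\log(n/K)$, when $k=n-1$ and $K\le n/(\log n)^C$.*
2. *The same task for embeddings into $\mathbb R^3$, when $k=n-1$ and $K\le n/C$.*
3. *Estimating $\mathrm{OPT}$ within $c_K\log n$, for some $c_K>0$, when $K$ is fixed and $k=\lfloor3K\rfloor$.*

Since $\mathrm{OPT}\le\log(n/K)$, this also rules out a multiplicative PTAS unless P = NP.

The running time in Theorem 1.2 is far from practical, but its doubly exponential form is necessary. Under the randomized Exponential Time Hypothesis (ETH), part 1 excludes time $\exp\exp(\lambda^{o(1)})\cdot\mathrm{poly}(n)$ for constant error. The dependence on $\varepsilon$ is also optimal.

**Theorem 1.5 (Dependence on $\varepsilon$, see Section 6.2).** *For distributions $P$ of entropy at least $\log(n^2/4)$, it is NP-hard to estimate $\mathrm{OPT}$ within $c\log\log n/\log n$. Under randomized ETH, no approximation scheme for these inputs runs in time $\exp((1/\varepsilon)^{o(1/\varepsilon)})\cdot\mathrm{poly}(n)$.*

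The instances in Theorem 1.5 are given directly as affinity matrices. We do not claim that they arise from a dataset.

### 1.2 Related Work

**Theory of t-SNE.** Large-data limits of the loss are studied in [AF23, MP24, CHMP26], and limitations of the resulting pictures in [BSV26, LM26]. Calder, Huang, Murray and Pickarski [CHMP26] show that the continuum repulsion term changes form between output dimensions two and three. Lemma 4.6 is a worst-case, finite-sample inequality reflecting the same phenomenon. Treating the normalization of $Q$ as a free parameter is a known device [YPK14].

**Approximation algorithms for embeddings.** The closest algorithmic results concern objectives that fit distances. Demaine et al. [DHKLU21] discretize a bounded region and apply an algorithm for dense constraint satisfaction problems (CSPs), and we use the same final step. Their running time is exponential in the aspect ratio. For least-squares fitting, Anderson, Bakshi and Hopkins [ABH25] remove this dependence. One of their tools splits an unbounded term into a bounded part and a tail controlled by second moments. We use such a split for the affinities, with entropy controlling the tail. Bhore, Dey, de Mesmay and Newman [BDMN26] give a PTAS for minimizing the number of violated distances.

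**Separators.** Solving small pieces of a recursively separated graph goes back to Lipton and Tarjan [LT80]. Miller, Teng, Thurston and Vavasis [MTTV97] proved a separator theorem for nearest-neighbor graphs in $\mathbb R^d$. Section 5.2 adapts Har-Peled's proof of that theorem [Har11].

## 2 Technical Overview

### 2.1 Warmup: Flat Affinities in a Bounded Box

Let $Z$ be the denominator of $q_{ij}$. Once $Z$ is guessed, the loss becomes a sum of nonnegative pairwise costs. Suppose that all $p_{ij}=O(1/n^2)$ and that some near-optimal embedding lies in a box of constant size. Then $Z=\Theta(n^2)$ and every cost is $O(1/n^2)$. Discretizing the box gives a dense CSP.

Neither assumption holds in general. Optimal layouts may be unbounded, and even at linear perplexity a point may put mass about $1/\log n$ on a single neighbor. An embedding with very small $Z$ can gain $\log n$ on each such pair, which changes the loss by a constant.

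### 2.2 Removing the Assumptions

**The normalization.** In the plane, halving the distance scale loses at most a factor of about four in the number of close pairs, while the kernel grows by the same factor. So all scales contribute comparably to $Z$, and an embedding of bounded loss cannot use many of them. This confines $Z$ to a bounded range.

**The diameter.** We fold each coordinate using a triangle wave of random period. Folding never increases attraction. It preserves most short distances and rarely brings distant points together, so it barely increases repulsion.

**The affinities.** Entropy bounds the total mass of unusually heavy pairs. Once the diameter is bounded, these pairs can be ignored.

**Small perplexity.** For low-dimensional data we cut the neighbor graph into blocks of size $O(K)$ and solve each separately. We then place the blocks at polynomially growing distances along the separator tree. Attraction is only logarithmic in distance, so the cut pairs cost little.

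### 2.3 Hardness

A sparse affinity costs about $\log n$ if its endpoints are far apart, and much less if they are close. The loss therefore behaves like a cut. We attach many copies of a three-terminal cut instance to an expander. In any embedding, expansion forces the terminals of most copies apart, and each such copy pays for a cut.

## 3 Preliminaries

Logarithms are natural, $H$ is Shannon entropy, and sums over pairs range over ordered pairs of distinct indices. We take $P$ to be rational, and $\mathrm{poly}(n)$ includes the bit length of the input. The algorithms need only constant-factor accuracy in the perplexity and precision $\varepsilon/n^2$ in the pairwise costs, so we do not track rounding errors.

Put $\kappa(a,b)=(1+\|a-b\|^2)^{-1}$, and define
$$
A(y)=\sum p_{ij}\log(1+\|y_i-y_j\|^2),\qquad Z(y)=\sum\kappa(y_i,y_j).
$$
Then $L=A+\log Z-H(P)$. Since $\log u\le u-1$, every $z>0$ satisfies
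$$
L(y)\le F(y,z):=A(y)+Z(y)/z+\log z-1-H(P). \tag{1}
$$

**Fact 3.1 (Divergence bounds).** *Let $P,Q,\mu$ be distributions.*

1. *The negative part of $\log(p/q)$ has $P$-expectation at most $1$.*
2. *If $P\ge w\mu$ entrywise, with $w\ge0$, then $\mathrm{KL}(P\|Q)\ge w\,\mathrm{KL}(\mu\|Q)-\log2$.*
3. *$\mathrm{KL}(P\|Q)\ge1-Q(\mathrm{supp}\,P)$ and $\mathrm{KL}(P\|Q)\ge\frac12\|P-Q\|_1^2$.*

*Proof.* Part 1 follows from $p\log(q/p)\le q$. For part 2, write $P=w\mu+(1-w)P'$ and use $H(P)\le wH(\mu)+(1-w)H(P')+\log2$. Part 3 follows from the inequalities of Jensen and Pinsker. ∎

**Fact 3.2 (Dense CSPs [MS08, Sch12], as stated in [DHKLU21, Section 4.1]).** *Given $m$ variables over an alphabet $\Sigma$, pairwise costs in $[-U,U]$, and $\delta>0$, a randomized algorithm running in time $m^2|\Sigma|^{O(1/\delta^2)}$ finds an assignment whose expected cost exceeds the minimum by at most $\delta Um^2$.*

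For a multigraph $\Gamma$ with $m$ edges and three terminals, let $\mathrm{mc}(\Gamma)$ be the least *fraction* of edges whose removal separates the terminals pairwise.

**Fact 3.3 (Three-terminal cut [DJPSY94, ALMSS98]).** *For an absolute constant $g>0$, it is NP-hard, given $\Gamma$ and $\tau$, to distinguish $\mathrm{mc}(\Gamma)\le\tau$ from $\mathrm{mc}(\Gamma)\ge\tau+g$.*

Indeed, [DJPSY94] transforms a Max-Cut instance with $e$ edges into an instance of total integer weight $O(e)$ and optimum $28e-\text{maxcut}$. By subdividing and replicating edges, we may assume that no two terminals are adjacent and that $m$ is large. We also assume that there are no isolated vertices.

**Fact 3.4 (Expanders [HLW06, Section 8]).** *For every $\gamma>0$ there is $D$ such that, for every perfect square $N$, one can construct in polynomial time a $D$-regular multigraph on $N$ vertices whose nontrivial normalized eigenvalues have absolute value at most $\gamma$.*

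These are powers of the Margulis–Gabber–Galil graphs.

## 4 A Reduction to Bounded Blocks

Both algorithms use only two properties of the affinities. In Sections 4 and 5.1, $k\in[n]$, $\lambda\ge2$, and $1/\alpha\ge3$ is an integer. Implicit constants there depend only on $\alpha$.

**Definition 4.1 (Spread affinities).** $P$ is *$(k,\lambda)$-spread* if $|\mathrm{supp}\,P|\le2nk$, $\max p_{ij}\le k/n$, and $H(P)\ge\log(nk/\lambda)$.

**Definition 4.2 (Separator tree).** A *$(k,\alpha)$-separator tree* for $P$ is a binary tree of sets with root $[n]$. Nodes of size at most $k$ are leaves. Every larger node $S$ is partitioned into two children of size at most $(1-\alpha)|S|$. Writing $s_{ij}$ for the size of the smallest node containing $i$ and $j$, we require
$$
\Pr_{(i,j)\sim P}[s_{ij}>tk]\le\alpha^{-1}t^{-\alpha}\qquad\text{for all }t\ge1. \tag{2}
$$
The *$t$-blocks* are the maximal nodes of size at most $tk$. They partition $[n]$.

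**Lemma 4.3 (Entropy controls the affinities).** *If $P$ is $(k,\lambda)$-spread, then $X=\log(nk\,p_{ij})$ satisfies $\mathbb E_P|X|\le\log\lambda+2$.*

*Proof.* We have $\mathbb EX=\log(nk)-H(P)\le\log\lambda$. Since $u\log(1/u)\le1/e$, the negative part of $X$ has expectation at most $|\mathrm{supp}\,P|/(e\,nk)\le1$. ∎

### 4.1 Gluing Blocks

**Lemma 4.4 (Gluing is cheap).** *Fix a $(k,\alpha)$-separator tree and $t,R\ge1$. Given embeddings of the $t$-blocks into $[0,R]^2$, we can efficiently translate them so that the pairs in different blocks contribute at most $C_\alpha t^{-\alpha}\log(2tR)$ to $A$ and at most $3nk/R^2$ to $Z$.*

*Proof.* Every node has size at least $\alpha k$. Assign to each node $S$ a horizontal interval of length
$$
w(S)=R\,(|S|/\alpha k)^{2/\alpha}\ge R .
$$
Since $(1-\alpha)^{2/\alpha}<1/3$, we can place the intervals of its children at its two ends, leaving a gap of at least $w(S)/3$. Translate each block horizontally into its interval.

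A pair separated at a node $S$ of size greater than $tk$ now has distance between $w(S)/3$ and $\sqrt2\,w(S)$. Such a node contributes at most $9|S|^2/w(S)^2\le9\alpha^2k^2/R^2$ to $Z$. There are at most $n/(\alpha k)$ internal nodes, which gives the bound on $Z$.

The contribution to $A$ is at most
$$
\mathbb E_P\Big[\mathbf 1\{s_{ij}>tk\}\Big(\log(3R^2)+\frac4\alpha\log\frac{s_{ij}}{\alpha k}\Big)\Big].
$$
Integrating (2) gives $\mathbb E_P[\mathbf 1\{s_{ij}>tk\}\log(s_{ij}/k)]\le\alpha^{-1}t^{-\alpha}(\log t+\alpha^{-1})$, and the bound on $A$ follows. ∎

### 4.2 Bounding the Normalization

**Lemma 4.5 (The normalization has bounded range).** *Suppose $P$ is $(k,\lambda)$-spread and has a $(k,\alpha)$-separator tree. There is an explicit $M=\exp(\lambda^{O(1)})$ such that, for every $0<\varepsilon\le1$, some $y^*$ and $z^*$ satisfy*
$$
F(y^*,z^*)\le\mathrm{OPT}+2\varepsilon,\qquad Z(y^*)\le z^*,\qquad \varepsilon nk/M\le z^*\le Mnk .
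$$

The proof needs the following inequality. It is the step that fails in three dimensions.

**Lemma 4.6 (Every scale contributes).** *Let $y\in(\mathbb R^2)^n$ and $r\ge1$. If at least $T>0$ ordered pairs $i\ne j$ satisfy $\|y_i-y_j\|\le r$, then*
$$
Z(y)\ge\frac{T}{392\,r^2}\,\log\min\Big\{r^2,\frac T{98n}\Big\}.
$$

*Proof.* Let $\Pi(s)$ count the ordered pairs at distance at most $s$, including the $n$ diagonal pairs. For $0<s\le r$, take a square grid of side $s/2$, and let $n_a$ be the number of points in cell $a$. Then $\Pi(s)\ge\sum_an_a^2$.

The cells of two points within distance $r$ differ by one of at most $(4r/s+3)^2\le49r^2/s^2$ offsets. By Cauchy–Schwarz, each offset accounts for at most $\sum_an_a^2$ pairs. Hence $\Pi(s)\ge Ts^2/(49r^2)$.

Put $v_0=\max\{1,98nr^2/T\}$. The claim is trivial if $v_0\ge r^2$. Otherwise,
$$
Z(y)=\int_0^\infty\frac{\Pi(\sqrt v)-n}{(1+v)^2}\,dv\ \ge\ \int_{v_0}^{r^2}\frac{Tv}{98r^2}\cdot\frac{dv}{4v^2}=\frac T{392r^2}\log\frac{r^2}{v_0}.\qquad∎
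$$

*Proof of Lemma 4.5.* Collapse each $1$-block to a point and apply Lemma 4.4 with $t=R=1$. The result has $A\le C_\alpha$ and $Z\le4nk$, so $\mathrm{OPT}\le C_\alpha+\log(4\lambda)$. Put $L_0=C_\alpha+\log(4\lambda)+1$. Fix $y$ with $L(y)\le\mathrm{OPT}+\varepsilon\le L_0$, and write $Z=Z(y)$. Since $A\ge0$ and $H(P)\le\log(2nk)$, we have $Z\le2e^{L_0}nk$.

Let $Y=\max\{0,\log(p_{ij}/q_{ij})\}$. By Fact 3.1, $\mathbb E_PY\le L_0+1$. Set $a=2(L_0+\log\lambda+3)$. By Lemma 4.3 and Markov's inequality, the pairs with $|X|+Y\le a$ have $P$-mass at least $1/2$.

Each of these pairs has $p_{ij}\le e^a/(nk)$, so there are at least $T=e^{-a}nk/2$ of them. Each also has $q_{ij}\ge e^{-a}/(nk)$, which means
$$
1+\|y_i-y_j\|^2\le r^2:=e^ank/Z .
$$
Applying Lemma 4.6 and dividing by $Z$ gives
$$
\log\min\{e^ank/Z,\ e^{-a}k/196\}\le784e^{2a}.
$$
Let $M=(196\exp(a+784e^{2a}))^2$. Then either $Z\ge nk/M$ or $k^2\le M$. In both cases $z^*=Z+\varepsilon n/k$ lies in the claimed range.

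Finally, set $y^*=\sqrt{Z/z^*}\,y$. Then
$$
\frac{\kappa(y_i^*,y_j^*)}{z^*}=\frac{q_{ij}}{1+(\varepsilon n/k)\,q_{ij}} .
$$
Summing over pairs gives $Z(y^*)\le z^*$. Substituting into (1) and using $p_{ij}\le k/n$,
$$
F(y^*,z^*)\le L(y)+\frac{\varepsilon n}{k}\sum p_{ij}q_{ij}\le L(y)+\varepsilon.\qquad∎
$$

### 4.3 Bounding the Diameter

Random periodic maps are a familiar way to preserve short distances; see, for example, [BRS11]. We need one that is a contraction and keeps the dimension at two.

**Lemma 4.7 (Random folding).** *For $R\ge8$ there is a random $1$-Lipschitz map $\phi:\mathbb R^2\to[0,R]^2$ such that, for all $a,b$,*
$$
\mathbb E\,\kappa(\phi(a),\phi(b))\le\kappa(a,b)+11R^{-2/3}.
$$

*Proof.* Let $\langle x\rangle$ denote the distance from $x$ to the nearest integer. Draw $\omega\in[\frac1{2R},\frac1R]$ and $\theta\in[0,1]$ uniformly and independently. Apply $f(x)=\langle\omega x+\theta\rangle/\omega$ to both coordinates. This map is $1$-Lipschitz and takes values in $[0,R]^2$. Put $u=R^{1/3}$.

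Suppose first that $\|a-b\|_\infty\le u$. The distance is preserved unless a breakpoint of $f$ separates $a$ and $b$ in some coordinate. This has probability at most $4u/R=4R^{-2/3}$.

Otherwise, some coordinate takes values $x,x'$ with $\Delta=|x-x'|>u$. If $|f(x)-f(x')|\le u$, then
$$
\langle\omega\Delta\rangle\le\omega u\qquad\text{or}\qquad\langle\omega(x+x')+2\theta\rangle\le\omega u .
$$
The second event has probability at most $2u/R$. The first is impossible when $\Delta\le R/2$. When $\Delta>R/2$, the variable $\omega\Delta$ is uniform on an interval of length $\ell\ge1/4$, so the first event has probability at most $(\lceil\ell\rceil/\ell)\cdot2u/R\le8u/R$. The expected kernel is therefore at most $u^{-2}+10u/R=11R^{-2/3}$. ∎

## 5 Approximation Schemes for t-SNE

### 5.1 Spread Affinities: Algorithm and Analysis

**Theorem 5.1 (General approximation scheme).** *Given a $(k,\lambda)$-spread $P$, a $(k,\alpha)$-separator tree, and $0<\varepsilon\le1/2$, an embedding of loss at most $\mathrm{OPT}+\varepsilon$ can be found, with probability at least $0.99$, in time $\exp((1/\varepsilon)^{\lambda^{O(1)}/\varepsilon})\cdot\mathrm{poly}(n)$.*

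It suffices to achieve error $O(\varepsilon)$ when $1/\varepsilon$ is an integer. Take $M$ from Lemma 4.5, and choose $t\ge1$, $R$ and $W$ so that
$$
R=\big\lceil(11tM/\varepsilon^2)^{3/2}\big\rceil,\qquad C_\alpha t^{-\alpha}\log(2tR)\le\varepsilon,\qquad \log W=\frac{(\log\lambda+2)\log(1+2R^2)}{\varepsilon}.
$$
Since $\log M=\lambda^{O(1)}$, we can take $t=(\lambda/\varepsilon)^{O(1)}$. Then $\log R\le\lambda^{O(1)}\log(1/\varepsilon)$ and $W\le(1/\varepsilon)^{\lambda^{O(1)}/\varepsilon}$.

Let $\bar p_{ij}=p_{ij}\mathbf 1\{p_{ij}\le W/(nk)\}$, and write $i\sim j$ if $i\neq j$ lie in the same $t$-block. We minimize the surrogate
$$
G_z(y)=\sum_{i\sim j}\Big[\bar p_{ij}\log(1+\|y_i-y_j\|^2)+\frac{\kappa(y_i,y_j)}z\Big]+\log z-1-H(P).
$$

> **Algorithm 5.2 (Approximation scheme for t-SNE).**
>
> **Input:** Affinities $P$, a separator tree, and an accuracy $\varepsilon$.
>
> **Operations:**
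> 1. Let $\Sigma=\{0,\varepsilon,2\varepsilon,\dots,R\}^2$. Let $\mathcal Z$ consist of the numbers $nk(1+\varepsilon)^j$, $j\in\mathbb Z$, that lie in $[\varepsilon nk/M,\,2Mnk]$.
> 2. For each $z\in\mathcal Z$, approximately minimize $G_z$ over $\Sigma^n$ by applying Fact 3.2 to each $t$-block.
> 3. Keep the pair $(z,y)$ with the least value of $G_z(y)$.
>
> **Output:** The blocks of $y$, translated as in Lemma 4.4.

**Lemma 5.3 (The surrogate bounds the loss).** *For $z\in\mathcal Z$ and $y\in\Sigma^n$, the glued embedding $\hat y$ satisfies $L(\hat y)\le G_z(y)+3\varepsilon$.*

*Proof.* By (1), it suffices to bound the terms of $F(\hat y,z)$ that are missing from $G_z(y)$. By Lemma 4.3, pairs with $p_{ij}>W/(nk)$ have mass at most $(\log\lambda+2)/\log W$. Inside a block they cost at most $\log(1+2R^2)$ per unit mass, for a total of at most $\varepsilon$. By Lemma 4.4, pairs in different blocks add at most $\varepsilon$ to $A$ and at most $3M/(\varepsilon R^2)\le\varepsilon$ to $Z/z$. ∎

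**Lemma 5.4 (The surrogate has small value).** *Some $z\in\mathcal Z$ and $y\in\Sigma^n$ satisfy $G_z(y)\le\mathrm{OPT}+13\varepsilon$.*

*Proof.* Take $y^*,z^*$ from Lemma 4.5, and choose $z\in\mathcal Z\cap[z^*,(1+\varepsilon)z^*]$. The terms omitted from $G_z$ are nonnegative, so $G_z(y^*)\le F(y^*,z)\le\mathrm{OPT}+3\varepsilon$.

Apply Lemma 4.7 to $y^*$. Attraction does not increase. There are at most $ntk$ pairs inside blocks, so for some outcome the repulsion $\sum_{i\sim j}\kappa/z$ increases by at most $11R^{-2/3}ntk/z\le\varepsilon$. Since $Z(y^*)\le z$, this repulsion is now at most $2$.

Round each point to the nearest point of $\Sigma$. Distances change by at most $2\varepsilon$. The function $s\mapsto\log(1+s^2)$ is $1$-Lipschitz, so attraction increases by at most $2\varepsilon$ and each kernel value grows by a factor of at most $e^{2\varepsilon}$. Rounding thus costs at most $2\varepsilon+2(e^{2\varepsilon}-1)\le9\varepsilon$. ∎

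*Proof of Theorem 5.1.* Each pairwise cost lies in $[0,U/(nk)]$, where $U=W\log(1+2R^2)+M/\varepsilon$. Use Fact 3.2 with $\delta=\varepsilon/(tU)$. On a block $S$, the expected excess cost is at most $\delta U|S|^2/(nk)\le\varepsilon|S|/n$.

For the value of $z$ in Lemma 5.4, the total excess is therefore nonnegative with expectation at most $\varepsilon$. It is at most $100\varepsilon$ with probability $0.99$. In that event, Lemmas 5.3 and 5.4 bound the loss of the output by $\mathrm{OPT}+116\varepsilon$. The running time is $|\mathcal Z|\cdot|\Sigma|^{O(1/\delta^2)}\cdot\mathrm{poly}(n)$, which has the claimed form. ∎

*Proof of Theorem 1.2.* The distribution $p_{j|i}/n$ has entropy $\log(nK)$, and $P$ is its average with its transpose. By concavity, $H(P)\ge\log(nK)$. Any $P$ with $H(P)\ge\log(n^2/\lambda)$ is $(n,\lambda)$-spread, and the one-node tree is an $(n,1/3)$-separator tree. Apply Theorem 5.1. ∎

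### 5.2 Separator Trees for Low-Dimensional Data

**Lemma 5.5 (Low dimension gives a separator tree).** *If the data has dimension at most $d$, its $k$-nearest-neighbor affinities have a $(k,\alpha)$-separator tree with $\alpha>0$ depending only on $d$. The tree can be found in deterministic polynomial time.*

*Proof.* Subsets of $\mathbb R^d$ have the covering property of case 2 with $2^{O(d)}$ sets. After enlarging $d$, we may assume that this property holds in both cases with $\Lambda=2^d$ sets.

Consider a node $S$ of size $m>k$, and put $\xi=(k/m)^{1/(d+1)}$. Given a split of $S$, call $i\in S$ *severed* if a member of $\mathcal N(i)\cap S$ lies on the other side. If $m\le2\Lambda^3$, split $S$ as evenly as possible. This severs at most $m=O_d(\xi m)$ points.

Otherwise, let $B(o,r)$ be a smallest closed ball that is centered in $S$ and contains at least $m/(2\Lambda^3)$ points of $S$. Then $r>0$. The set $S\cap B(o,2r)$ is a union of $\Lambda^3$ sets of diameter at most $r/2$, so by minimality it has at most $m/2$ points. We split $S$ along $B(o,\rho)$ for some $\rho\in[r,2r]$. Both sides then have at least $m/(2\Lambda^3)$ points. Write $h_i=\mathrm{dist}(x_i,o)$.

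*Near points* ($h_i\le8r$). For uniformly random $\rho$, a point with $r_i\le\xi r$ is severed with probability at most $2\xi$. To count the other near points, cover $S\cap B(o,8r)$ by at most $(32/\xi)^d$ sets of diameter at most $\xi r$. A set containing a point with $r_i>\xi r$ has at most $k$ members. Hence some $\rho$ severs at most
$$
2\xi m+k(32/\xi)^d=O_d(\xi m)
$$
near points. We find it by trying the at most $m$ distinct splits.

*Far points* ($h_i>8r$). A severed far point has $r_i\ge h_i-2r$.

In case 1, cover the space by $O_d(1)$ cones with apex $o$ and angular diameter at most $30^\circ$. Within one cone, let $i$ be the severed far point with the largest $h_i$, and let $j$ be any other. Then
$$
\|x_i-x_j\|^2\le h_i^2+h_j^2-\sqrt3\,h_ih_j\le h_i^2-8(\sqrt3-1)\,rh_i<(h_i-2r)^2\le r_i^2 .
$$
So each cone contains at most $k\le\xi m$ severed far points.

In case 2, a severed far point has $B(x_i,2r_i)\supseteq B(o,r)$, and this ball contains at least $m/(2\Lambda^3)$ data points. By Markov's inequality, at most a $2\Lambda^4/t$ fraction of all points are severed as far points at any node of size greater than $tk$.

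*Summing over the tree.* The left side of (2) is at most the fraction of points severed at some node of size greater than $tk$. By the bounds above, this fraction is at most
$$
\frac{2\Lambda^4}t+O_d(1)\sum_{S:\,|S|>tk}\frac{|S|}n\Big(\frac k{|S|}\Big)^{1/(d+1)}=O_d\big(t^{-1/(d+1)}\big).
$$
The last step holds because node sizes decrease geometrically along every path. Any sufficiently small $\alpha$ now satisfies Definition 4.2. ∎

*Proof of Theorem 1.3.* The affinities have at most $2nk$ nonzero entries, each at most $1/n$, and entropy at least $\log(nK)$. They are therefore $(k,3)$-spread. Combine Lemma 5.5 with Theorem 5.1. For fixed $K$, replace Fact 3.2 by exhaustive search over the at most $|\Sigma|^{tk}=2^{\mathrm{poly}(1/\varepsilon)}$ assignments to each block. ∎

## 6 Hardness of Approximation

Let $\Gamma$ be an instance from Fact 3.3 with $m$ edges, and write $\mathrm{mc}=\mathrm{mc}(\Gamma)$. Asymptotic notation refers to $m\to\infty$.

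### 6.1 Hardness on High-Dimensional Data

**The graph.** Fix $0<\zeta<0.1$ and let $N=m^{6\lceil1/\zeta\rceil}$. Take the expander of Fact 3.4 with $\gamma^2\le\zeta/12$, and call its $N$ vertices *hubs*. For each hub and each ordered triple $(u_1,u_2,u_3)$ of its neighbors, counted with multiplicity, create a copy of $\Gamma$ whose terminals are identified with $u_1,u_2,u_3$. Subdivide every edge of every copy by a new vertex, called a *connector*.

Let $J$ be the resulting graph, which does not include the expander edges. It has $m'=mND^3$ connectors and at most $3m'$ other vertices. Let $\mu$ be the uniform distribution on its $4m'$ ordered adjacent pairs.

Our datasets extend $V(J)$ to $n=O(m')$ points. Thus $n=O(mN)$, and for large $m$ we have $m\le n^\zeta$ and $N\ge n^{1-2\zeta}$.

**Lemma 6.1 (Embeddings pay for a cut).** *For large $m$, the following hold.*

1. *The vertices of $J$ can be assigned to hubs, at most $9m'/N$ to each, so that pairs assigned to different hubs have $\mu$-mass at most $\mathrm{mc}/2$.*
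2. *Every embedding of the $n$ points in $\mathbb R^3$, and hence in $\mathbb R^2$, satisfies $\mathrm{KL}(\mu\|Q)\ge(\mathrm{mc}/2-4\zeta)\log n$.*

*Proof.* For part 1, partition every copy according to an optimal cut and assign each part to the hub of its terminal. Each connector follows one of its two neighbors. A hub serves as a terminal $3D^3$ times, and a subdivided copy has at most $3m$ vertices.

For part 2, call an edge of $J$ *short* if $q_{ij}\ge n^{-2+5\zeta}$, and *long* otherwise. We claim that long edges have $\mu$-mass at least $(1-\zeta)\mathrm{mc}/2$. Put $\rho^2=4m^2n^{2-5\zeta}/Z$. If $\rho<1$, every edge is long, so assume $\rho\ge1$. Two terminals joined by a path of short edges within a copy are at distance at most $\rho$, since the path has at most $2m$ edges.

Partition the hubs using a randomly shifted cubical grid of side $6\rho$. Hubs within distance $\rho$ share a cell with probability at least $1/2$. Distinct hubs $i,j$ in one cell have $1+\|y_i-y_j\|^2\le109\rho^2$, and so $q_{ij}\ge(436m^2n^{2-5\zeta})^{-1}$. Since $Q$ has total mass one, the numbers $N_a$ of hubs in the cells satisfy
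$$
\sum_aN_a^2\le N+436m^2n^{2-5\zeta}=N+O(m^4n^{-5\zeta})N^2=o(N^2).
$$

Any two terminals of a random copy are the ends of a two-step random walk on the expander. By the eigenvalue bound, they share a cell with probability at most $\sum_a(N_a/N)^2+\gamma^2$. So the fraction of copies having two terminals within distance $\rho$ is at most $6\gamma^2+o(1)\le\zeta$. In every other copy the long edges separate the terminals, and hence make up at least $\mathrm{mc}\cdot m$ of its $2m$ edges. This proves the claim.

A long edge has $\mu_{ij}/q_{ij}\ge n^{1-5\zeta}/4$. By part 1 of Fact 3.1,
$$
\mathrm{KL}(\mu\|Q)\ge(1-\zeta)\frac{\mathrm{mc}}2\big((1-5\zeta)\log n-\log4\big)-1\ge\Big(\frac{\mathrm{mc}}2-4\zeta\Big)\log n.\qquad∎
$$

**Realizing the affinities.** Adding a constant to all squared distances does not change the affinities, an invariance also used in [BSV26]. Suppose we are given symmetric integer *levels* $\ell(i,j)\in[0,n+1]$. For each unordered pair $\{i,j\}$, create $n+1-\ell(i,j)$ coordinates on which only $x_i$ and $x_j$ equal one. Add private coordinates to make the points distinct and their norms equal. Then $\|x_i-x_j\|^2=\mathrm{const}+2\ell(i,j)$, so $p_{j|i}\propto e^{-b_i\ell(i,j)}$ with $b_i=2\beta_i$.

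*Proof of Theorem 1.4, parts 1 and 2.* Extend each non-connector of $J$ to a triple by adding two new points. Then $\sigma:=m'/n\ge1/10$. Use level $0$ inside triples, level $n$ on edges of $J$, and level $n+1$ elsewhere. Every point has exactly two nearest neighbors, which we call its *partners*. The entropy of a row decreases continuously from $\log(n-1)$ to $\log2$ as $b_i$ grows, so perplexity $K$ is attained.

Let $\theta_i$ be the mass that row $i$ puts on its partners. For a connector, the rest of the row is uniform. For any other point $b_i<1$, since otherwise the rest of its row has mass at most $ne^{-n}$ and the row has entropy below $\log3$. Its remaining entries therefore agree within a factor $e$. In both cases $\log K=(1-\theta_i)\log n+O(1)$. With $I=\log(n/K)$, this reads
$$
\theta_i\log n=I+O(1). \tag{3}
$$

*Lower bound.* All connectors have the same value $\theta$, so $P\ge\sigma\theta\mu$. By Fact 3.1, Lemma 6.1 and (3),
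$$
\mathrm{OPT}\ge(\sigma\,\mathrm{mc}/2-4\zeta)\,I-O(1).
$$

*Upper bound.* In output dimension $\nu\in\{2,3\}$, place the hubs on the grid $[N^{1/\nu}]^\nu$, scaled by $N^{1/2-1/\nu}$. Put every vertex at the hub given by Lemma 6.1, keeping triples together. Each hub receives $O(n/N)$ points, and squared distances are at most $3N$. Summing the kernel over the grid gives $Z=O(\Psi n^2/N)$, where $\Psi=\log n$ for $\nu=2$ and $\Psi=1$ for $\nu=3$.

Let $\omega$ be the $P$-mass of pairs at a common hub. Then $\omega\ge\frac1n\sum_i\theta_i-\sigma\theta\,\mathrm{mc}/2$. Using $H(P)\ge\log(nK)$, the bound $N\ge n^{1-2\zeta}$, and (3),
$$
\begin{aligned}
\mathrm{OPT}&\le(1-\omega)\log N+\log(\Psi n^2/N)-\log(nK)+O(1)\\
&=I-\omega\log N+\log\Psi+O(1)\\
&\le(\sigma\,\mathrm{mc}/2+2\zeta)\,I+\log\Psi+O(1).
\end{aligned}
$$

Take $\zeta=g/1000$. For large enough $C$, the hypothesis on $K$ makes the terms $\log\Psi+O(1)$ at most $\zeta I$. Hence $\mathrm{OPT}=(\sigma\,\mathrm{mc}/2\pm5\zeta)I$. The two cases of Fact 3.3 are then separated by at least $gI/25$. ∎

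*Proof of Theorem 1.4, part 3.* Extend each non-connector to a cluster of $k+1$ points, and give each connector a private cluster of $k+1$ new points. Order each cluster cyclically, and use the following levels:

- $0$ for consecutive points of a cluster, and $1$ for its other pairs;
- $2$ for edges of $J$;
- $3$ between a connector and $k-2$ points of its private cluster;
- $4$ for all remaining pairs.

The $k$ nearest neighbors of any point consist of two partners and $k-2$ points one level higher. Since $2<K<k$, every row puts the same mass $\theta=\theta(K)>0$ on its partners. Thus $P\ge w\mu$, where $w=\theta m'/n$ is bounded below in terms of $K$ alone. As before, $\mathrm{OPT}\ge(w\,\mathrm{mc}/2-4\zeta)\log n-\log2$.

Use the planar grid embedding above, with each cluster placed at the hub of its vertex. Pairs at different hubs have mass at most $w\,\mathrm{mc}/2$, and $Z=O(n^{1+2\zeta}\log n)$. Therefore $\mathrm{OPT}\le(w\,\mathrm{mc}/2+3\zeta)\log n$. Choose $\zeta$ small in terms of $g$ and $K$. ∎

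### 6.2 Optimality of the Dependence on $\varepsilon$

*Proof of Theorem 1.5.* Replace the terminals of $\Gamma$ by disjoint sets $V_1,V_2,V_3$ of $m^2$ points each, so that $n=3m^2+O(m)$. Let $P_0$ be uniform on the $n_0=3m^2(m^2-1)$ ordered pairs inside these sets. To sample from $P_1$, choose representatives $v_a\in V_a$ uniformly and independently. Then take a uniformly random, randomly oriented edge of $\Gamma$, with terminal $a$ replaced by $v_a$. Set
$$
P=(1-\eta)P_0+\eta P_1,\qquad\eta=\eta_0/\lceil\log n\rceil,\qquad\eta_0=10^{-5}.
$$
By concavity, $H(P)\ge(1-\eta)\log n_0\ge\log(n^2/4)$ for large $m$.

Up to a known additive constant, the loss equals
$$
\Phi(y)=A(y)+\log\frac{Z}{n_0}=(1-\eta)\,\mathrm{KL}(P_0\|Q)+\eta\,\mathbb E_{P_1}\log\frac1{n_0q_{ij}}. \tag{4}
$$
We will show that $\inf\Phi=(\mathrm{mc}\pm o(1))\,\eta\log(1/\eta)$.

*Upper bound.* Place $V_a$, together with its part of an optimal cut, at $(a\eta^{-1/2},0)$. Then $A\le\eta\,\mathrm{mc}\log(1+4/\eta)$ and $Z\le n_0+O(mn)+\eta n^2=n_0(1+O(\eta))$.

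*Lower bound.* We may assume $\Phi(y)\le2\eta\log(1/\eta)$. The last term of (4) is at least $-\eta\log n_0\ge-2\eta_0$, so $\mathrm{KL}(P_0\|Q)\le3\eta_0$. Pinsker's inequality gives $\mathbb E_{P_0}|n_0q_{ij}-1|\le\sqrt{6\eta_0}<1/60$. By Markov's inequality and a union bound, some $V_a$ contains four points all of whose pairs satisfy $n_0q_{ij}\in[0.9,1.1]$.

Among four points in the plane, the largest squared distance is at least twice the smallest, since either two coincide or some three form an angle of at least $90^\circ$. The smallest squared distance $\delta$ thus satisfies $(1+2\delta)/(1+\delta)\le11/9$, that is, $\delta\le2/7$. It follows that $n_0/Z\le1.1(1+\delta)<2$. Writing $A_1=\mathbb E_{P_1}\log(1+\|y_i-y_j\|^2)$, equation (4) gives
$$
\Phi(y)\ge(1-\eta)\,\mathrm{KL}(P_0\|Q)+\eta(A_1-1). \tag{5}
$$

In particular, $\mathrm{KL}(P_0\|Q)=O(\eta\log(1/\eta))$. By part 3 of Fact 3.1 and $Z\le n^2$, we get $\mathbb E\,\kappa(y_{v_a},y_{v_b})=O(\eta\log(1/\eta))$ for $a\ne b$. Put $r=\eta^{-1/2}/\log(1/\eta)$. By Markov's inequality, the three representatives are pairwise more than $3r$ apart with probability $1-o(1)$.

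Fix such representatives, and choose $\rho$ with $\log(1+\rho)$ uniform in $[0,\log(1+r)]$. Label a vertex of $\Gamma$ by $a$ if it lies within $\rho$ of $y_{v_a}$, and by $0$ if there is no such $a$. The edges with differing labels separate the terminals.

An edge of length $s$ gets differing labels with probability at most $\log(1+s)/\log(1+r)$. This is trivial for $s\ge r$. For $s<r$, at most one representative lies within $r$ of either endpoint. The distances $h,h'$ from the endpoints to that representative satisfy $|\log(1+h)-\log(1+h')|\le\log(1+s)$, which gives the bound.

The average of $\log(1+s)$ over the edges is therefore at least $\mathrm{mc}\cdot\log(1+r)$. Since $\log(1+s^2)\ge2\log(1+s)-\log2$, averaging over the representatives gives $A_1\ge(\mathrm{mc}-o(1))\log(1/\eta)$. Together with (5), this proves the lower bound.

Finally, $\eta\log(1/\eta)=\Theta(\log\log n/\log n)$, so Fact 3.3 gives the claimed NP-hardness. For $\varepsilon$ of this order, $\varepsilon^{-1}\log(1/\varepsilon)=O(\log n)$. A scheme with running time $\exp((1/\varepsilon)^{o(1/\varepsilon)})\cdot\mathrm{poly}(n)$ would then solve an NP-hard problem in time $2^{n^{o(1)}}$, contradicting randomized ETH. ∎
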